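\documentclass[12pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cstr}[Thm]{Construction}
\newtheorem{Qstn}[Thm]{Question}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\V}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\DS}{\Delta_{\S}}
\newcommand{\DSop}{\Delta_{\S}^{\mathrm{op}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Grpd}{\mathbf{Grpd}}
\newcommand{\CAT}{\mathbf{CAT}}
\newcommand{\Hall}{\mathrm{Hall}^{\boxtimes}_{\V}}
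\DeclareMathOperator{\Hom}{Hom}

\title{Hall monoidal categories via cup products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Walde's theorem that $2$-Segal groupoids give rise,
functorially, to \emph{Hall monoidal categories} and to categorical modules
over them. The Hall product is obtained by reflecting the \emph{cup product} of
cochains onto the cochains of degree one. The cup product is strictly
associative and strictly functorial, so no coherence diagram has to be checked.
The $2$-Segal condition is used once, to show that a cup product of universal
arrows is universal.

The proof covers every admissible subcategory of the simplex category and every
componentwise cocontinuous monoidal left derivator of groupoids.
\end{abstract}

\tableofcontents

\section{Introduction}

Hall algebras, which go back to Steinitz and Hall, multiply two objects of a
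category by summing over their extensions. Associativity follows from counting
flags in two ways. Dyckerhoff and Kapranov~\cite{DK}, and independently
G\'alvez-Carrillo, Kock and Tonks~\cite{GKT}, isolated the property of a
simplicial groupoid $\X$ which makes this count work: the
\emph{$2$-Segal condition}.

If functions on $\X_{[1]}$ are replaced by functors, and sums by colimits, then
the multiplication becomes
\begin{equation}\label{eq:product}
F\boxtimes G=(d_1)_!\,(d_2^\star F\otimes d_0^\star G),
\qquad d_0,d_1,d_2\colon\X_{[2]}\to\X_{[1]}.
\end{equation}
An early instance is the product on representations of finite general linear
groups studied by Joyal and Street~\cite{JS}. The product~\eqref{eq:product} is
associative only up to isomorphism, and the work lies in making these
isomorphisms coherent.

\subsection{The Hall construction}

The main theorem of Walde's paper~\cite{Wal} solves this problem for monoidal
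categories and for their modules at once. Its terminology is recalled in
Section~\ref{sec:prelim}.

\begin{Thm}[{\cite[Theorem 1.3.8]{Wal}; see Section~\ref{sec:proof}}]\label{thm:main}
For each admissible subcategory $\DS\subseteq\Delta$ and each componentwise
cocontinuous monoidal left derivator of groupoids $\V$, there is a contravariant
functor
\[
\{\text{$2$-Segal }\DSop\to\Grpd\}
\xrightarrow{\ \Hall\ }
\{\text{pointed $1$-Segal op-fibrations over }\DSop\}^{\mathrm{lax}}.
\]
The fiber of $\Hall(\X)$ over $\{x_0<\dots<x_n\}$ is
$\prod_{i=1}^n\V(\X_{\{x_{i-1},x_i\}})$. Transport between fibers is given by the
pull-push formula~\eqref{eq:transport}, and morphisms $\Y\to\X$ act on the
fibers by pullback.
\end{Thm}

\begin{Cor}[{\cite[Theorem 1.2.2, Corollary 1.3.9]{Wal}; see Section~\ref{sec:apps}}]\label{cor:main}
Let $\V$ be as above. One may take $\V(S)=[S,\mathcal W]$ for any cocomplete
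monoidal category $\mathcal W$ whose tensor product preserves colimits in each
variable.
\begin{enumerate}
\item For a $2$-Segal simplicial groupoid $\X$, the product~\eqref{eq:product}
is part of a monoidal structure on $\V(\X_{[1]})$. Maps between such simplicial
groupoids functorially induce lax monoidal functors.
\item For a $2$-Segal morphism $\Phi\colon\Y\to\X$, the category $\V(\Y_{[0]})$
is a categorical right module over $\V(\X_{[1]})$.
\end{enumerate}
\end{Cor}

These statements are Walde's; our purpose is to give a simpler proof. The second
topic of~\cite{Wal}, polynomial functors and wreath products, is not discussed
here.

\subsection{Where does the associator come from?}

Formula~\eqref{eq:product} fails to be strictly associative because of its last
step, the pushforward.

\begin{Qstn}
What happens if the pushforward is postponed?
\end{Qstn}

Call an object $A\in\V(\X_{[n]})$ a \emph{cochain} of degree $n$. A morphism
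from $A$ to a cochain $B$ of degree $m$ consists of an endpoint-preserving map
$h\colon[m]\to[n]$ and an arrow $A\to\X_h^\star B$. For any simplicial groupoid,
the Alexander--Whitney formula
\[
(A\smile B)(x)=A\bigl(x|_{\{0,\dots,n\}}\bigr)\otimes
B\bigl(x|_{\{n,\dots,n+m\}}\bigr),\qquad x\in\X_{[n+m]},
\]
makes the cochains into a monoidal category, which is strict if $\otimes$ is.

There is exactly one endpoint-preserving map $[1]\to[n]$. Hence the cochains of
degree one form a full reflective subcategory, and the reflection $R$ is the
pushforward to the long edge. Formula~\eqref{eq:product} now reads
\[
F\boxtimes G=R(F\smile G).
\]
A reflective subcategory inherits a monoidal structure as soon as $R$ inverts the
arrows $A\smile B\to RA\smile RB$. This is what the $2$-Segal condition provides.

Section~\ref{sec:proof} carries out this idea over an arbitrary $\DS$. Two
objects of $\DS$ need not have a concatenation in $\DS$, so there a tuple of
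cochains will come with a simplex inside which they can be multiplied.

\begin{Rem}[Earlier proofs]
Walde~\cite[Section 4]{Wal} develops a calculus of multi-valued tensor products
and uses it to build the total category by hand. He then proves the op-fibration
property and the lax functoriality by pasting canonical mates. We arrive at the
same category (Remark~\ref{rem:same}) as a full subcategory of the Grothendieck
construction of a \emph{strict} functor. Composition and functoriality are
therefore inherited. We never compose two left adjoints or paste two mates.

For coefficients in vector spaces, Dyckerhoff~\cite{Dyc} and, in the case of
modules, Young~\cite[Theorem 4.3]{You} construct associators from base change
isomorphisms; on this route the pentagon has to be verified. Another route
first turns $\X$ into a coherent algebra or module in
spans~\cite{DK,Pen,Ste,God}, and then extends the coefficients to a lax monoidal
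functor on spans, see for instance~\cite{CLL}. It applies to $\infty$-categories
too, but each of its two steps is a substantial theorem. Related convolution
structures arise from the theory of exponentiable objects~\cite{BLR,CT}. None of
these results is used below.
\end{Rem}

\begin{Rem}[Borrowed ideas]
Transferring a tensor product along a reflection is an idea of
Day~\cite{Day72,Day73}. Lemma~\ref{lem:reflect} is an elementary case of its
known fiberwise form, see \cite[Lemma 2.2.1.11]{HA} and \cite[Tag 05Z4]{Ker}.
Replacing coherence data by universal arrows is standard in the theory of
multicategories~\cite{Her} and of monoidal fibrations~\cite{Shu}.
Endpoint-preserving maps and their concatenation are central in~\cite{GKT}.
Applying base change and cocontinuity to the square~\eqref{eq:segal} is taken
from~\cite{Wal}. The contribution of this paper is to realize the Hall
construction as a reflection of the cup product; we are not aware of an earlier
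proof along these lines.
\end{Rem}

\subsection{Notations and conventions}

\begin{itemize}
\item $\Delta$ is the category of non-empty finite linear orders and weakly
monotone maps. All underlying sets are taken from a fixed infinite set, so that
$\Delta$ is small.
\item An \textbf{edge} of $N\in\Delta$ is a subset consisting of two consecutive
elements. We write $E(N)$ for the list of edges, from left to right. Tensor
products indexed by $E(N)$ are taken in this order, and the empty one is the
unit $\mathbf 1$.
\item For $h\colon K\to K'$ and non-empty $I\subseteq K$, we write $h[I]$ for the
convex hull of $h(I)$ in $K'$. Restrictions of $h$ are again called $h$.
\item Arrows are always written in $\Delta$, not in $\Delta^\op$. Thus, in a
category over $\DSop$, a morphism over $f\colon M\to N$ goes from an object over
$N$ to an object over $M$. The set of such morphisms is denoted by $\Hom_f$.
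\item As in~\cite[Section 4]{Wal}, the monoidal structure of $\V$ and the maps
$\Y\to\X$ are taken to be strict. Appendix~\ref{app} treats non-strict monoidal
categories $\mathcal W$ and pseudo-natural maps.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

This section recalls the definitions which occur in Theorem~\ref{thm:main}.

\subsection{Hypo-simplicial groupoids and the $2$-Segal condition}

\begin{Def}
A subcategory $\DS\subseteq\Delta$ is \textbf{admissible} if it contains
\begin{itemize}
\item[(ad1)] the inverse of each of its bijective morphisms;
\item[(ad2)] the inclusion $M\subseteq N$, for each $N\in\DS$ and each non-empty
subset $M$ other than $\{\min N\}$ and $\{\max N\}$;
\item[(ad3)] the three factors
$M\twoheadrightarrow f(M)\subseteq f[M]\subseteq N$ of each of its morphisms
$f\colon M\to N$.
\end{itemize}
A \textbf{hypo-simplicial groupoid} is a functor $\X\colon\DSop\to\Grpd$.
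\end{Def}

By (ad2), inclusions of edges lie in $\DS$. If $I\subseteq J\subseteq K$ and
$h\colon K\to K'$ lie in $\DS$, then so do
\[
h\colon J\to h[J],\qquad h[J]\subseteq K',\qquad h[I]\subseteq h[J];
\]
apply (ad3) first to $J\to K'$ and then to $I\to h[J]$. This accounts for all
restrictions and inclusions used below. Monotonicity gives $g[h[I]]=(gh)[I]$, and
\begin{equation}\label{eq:edges}
E(h[I])\text{ is the concatenation of the lists }E(h[e]),\quad e\in E(I).
\end{equation}

\begin{Def}[{\cite[Definition 3.5.1]{Wal}}]
A hypo-simplicial groupoid $\X$ is \textbf{$2$-Segal} if, for each
$h\colon I\to K$ in $\DS$, the square
\begin{equation}\label{eq:segal}
\begin{tikzcd}
\X_{h[I]}\ar[r,"q'"]\ar[d,"\X_h"']&\prod_{e\in E(I)}\X_{h[e]}\ar[d,"\prod\X_h"]\\
\X_I\ar[r,"q"]&\prod_{e\in E(I)}\X_e
\end{tikzcd}
\end{equation}
is a $2$-pullback. The horizontal maps are induced by inclusions.
\end{Def}

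\subsection{Op-fibrations and the $1$-Segal condition}

Let $\cH$ be a category over $\DSop$. A morphism $F\to G$ over $f\colon M\to N$
is \textbf{cocartesian} if composing with it gives a bijection
$\Hom_g(G,H)\to\Hom_{fg}(F,H)$ for all $g\colon L\to M$ and all $H$ over $L$. If
such a lift exists for all $f$ and $F$, then $\cH$ is an \textbf{op-fibration},
and $F\mapsto G$ defines the \textbf{transport} functor
$f_\sharp\colon\cH_N\to\cH_M$ between the fibers.

\begin{Def}
An op-fibration $\cH$ is \textbf{pointed $1$-Segal} if transport along the edges
gives an equivalence $\cH_N\to\prod_{e\in E(N)}\cH_e$ for each $N\in\DS$.
A \textbf{lax morphism} is a functor over $\DSop$ which preserves the cocartesian
lifts of inclusions of convex subsets.
\end{Def}

\begin{Rem}
This is the notion of lax morphism in~\cite[Section 3.4]{Wal}. Indeed, for any
functor $\beta$ over $\DSop$, the image of the lift $F\to f_\sharp F$ factors
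through the lift $\beta F\to f_\sharp\beta F$ by a unique arrow
$\beta_f\colon f_\sharp\beta F\to\beta f_\sharp F$ in the fiber. By uniqueness,
these arrows are natural in $F$ and compatible with composition in $f$. The
arrow $\beta_f$ is invertible exactly when $\beta$ preserves the lift.
\end{Rem}

The \textbf{Grothendieck construction} $\int\cC$ of a functor
$\cC\colon\DSop\to\CAT$ has the objects of $\cC_N$ as its objects over $N$. Its
morphisms are given by $\Hom_f(x,y)=\Hom(\cC_fx,y)$, and the composite of
$\varphi$ over $f$ with $\psi$ over $g$ is $\psi\circ\cC_g(\varphi)$.

\subsection{Monoidal left derivators}

Let $\V\colon\Grpd^\op\to\CAT$ be a $2$-functor such that the categories $\V(S)$
and the pullback functors $p^\star=\V(p)$ are strict monoidal. No symmetry is
assumed. Given $p\colon S\to T$ and $B\in\V(T)$, an arrow
$u\colon A\to p^\star B$ is \textbf{$p$-universal} if
\[
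\Hom(B,C)\longrightarrow\Hom(A,p^\star C),\qquad v\longmapsto p^\star v\circ u,
\]
is bijective for all $C\in\V(T)$. A \textbf{componentwise cocontinuous monoidal
left derivator of groupoids} is a $2$-functor of this kind which takes
coproducts to products (we will not need this) and satisfies:
\begin{itemize}
\item[(V1)] For each $p\colon S\to T$ and $A\in\V(S)$ there is a $p$-universal
arrow $A\to p^\star p_!A$.
\item[(V2)] If a square $pq'\cong qp'$ is a $2$-pullback and
$u\colon A\to p^\star B$ is $p$-universal, then
$q'^\star u\colon q'^\star A\to p'^\star(q^\star B)$ is $p'$-universal. (We only
need strictly commutative squares.)
\item[(V3)] If $u_i\colon A_i\to p_i^\star B_i$ is $p_i$-universal for
$1\leqslant i\leqslant n$, where $n\geqslant0$, then
\[
\textstyle\bigotimes_i\pr_i^\star u_i\colon\
\bigotimes_i\pr_i^\star A_i\longrightarrow
\bigl(\prod_ip_i\bigr)^\star\bigl(\bigotimes_i\pr_i^\star B_i\bigr)
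\]
is $\prod_ip_i$-universal.
\end{itemize}

\begin{Rem}
These are the axioms of~\cite[Section 4.1]{Wal} in different words. Axiom (V1)
says that $p^\star$ has a left adjoint $p_!$. An arrow $A\to p^\star B$ is then
universal if and only if its transpose $p_!A\to B$ is invertible, so in (V2) and
(V3) it suffices to consider units of adjunctions. For units, the transposes of
$q'^\star u$ and of $\bigotimes_i\pr_i^\star u_i$ are, by definition, the mates
whose invertibility is demanded in~\cite{Wal} by axiom (D3) and by componentwise
cocontinuity.
\end{Rem}

\section{The Hall construction via cochains}\label{sec:proof}

Fix $\DS$ and $\V$ as in Theorem~\ref{thm:main}, and a hypo-simplicial groupoid
$\X$. All maps of linear orders in this section lie in $\DS$.

\subsection{Construct the cochains}

For a map $a\colon N\to K$ put
\[
\cP(a)\coloneqq\prod_{e\in E(N)}\V(\X_{a[e]}).
\]
An object of $\cP(a)$ is a tuple of cochains on consecutive intervals of $K$.
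Maps $h\colon K\to K'$ act on such tuples by \textbf{pullback}, and maps
$f\colon M\to N$ act by \textbf{cup product}:
\begin{align*}
\cP(a)&\to\cP(ha),&A&\mapsto hA,&
(hA)_e&\coloneqq\bigl(\X_{ha[e]}\to\X_{a[e]}\bigr)^\star A_e,\\
\cP(a)&\to\cP(af),&A&\mapsto Af,&
(Af)_d&\coloneqq\bigotimes_{e\in E(f[d])}
\bigl(\X_{af[d]}\to\X_{a[e]}\bigr)^\star A_e.
\end{align*}
Here $e\in E(N)$ and $d\in E(M)$. The same formulas apply to morphisms, so both
operations are functors. Identity maps act trivially.

\begin{Lem}\label{lem:strict}
For objects and morphisms $A$ of $\cP(a)$ we have, whenever the maps are
composable,
\[
h'(hA)=(h'h)A,\qquad (hA)f=h(Af),\qquad (Af)g=A(fg).
\]
\end{Lem}

\begin{proof}
The first equation is the functoriality of $\X$ and $\V$. For the other two,
recall that pullbacks are strict monoidal. At an edge $d$, both sides of the
second equation are the tensor product, over $e\in E(f[d])$, of the pullbacks of
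$A_e$ induced by $h\colon a[e]\to haf[d]$. At an edge $c$, both sides of the
third are tensor products of the pullbacks of $A_e$ induced by
$a[e]\subseteq afg[c]$. On the left, $e$ runs through the lists $E(f[d])$ for
$d\in E(g[c])$; on the right it runs through $E(fg[c])$. These agree
by~\eqref{eq:edges}.
\end{proof}

\begin{Cstr}\label{cstr}
For $N\in\DS$, the \textbf{category of cochains} $\cC_N$ is defined as follows.
\begin{itemize}
\item An object is a pair $(a,A)$, where $a$ is a map with source $N$ and
$A\in\cP(a)$.
\item A morphism $(a,A)\to(b,B)$ is a pair $(h,u)$, where $a=hb$ and
$u\colon A\to hB$ is a morphism of $\cP(a)$.
\item Composition is given by $(k,v)\circ(h,u)=(hk,\,hv\circ u)$.
\end{itemize}
This is the usual fibered category associated to the functor $a\mapsto\cP(a)$ on
maps out of~$N$. For $f\colon M\to N$ define $\cC_f\colon\cC_N\to\cC_M$ by
\[
(a,A)\mapsto(af,Af),\qquad(h,u)\mapsto(h,uf).
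\]
By the second equation of Lemma~\ref{lem:strict} this is a functor, and by the
third we obtain a strict functor $\cC=\cC(\X)\colon\DSop\to\CAT$.

Objects of the form $(\id_N,F)$ are said to have \textbf{degree one}. We define
\[
\textstyle\Hall(\X)\subseteq\int\cC(\X)
\]
to be the full subcategory on the objects of degree one.
\end{Cstr}

A morphism $(h,u)\colon(a,A)\to(\id,G)$ necessarily has $h=a$. Therefore
\begin{equation}\label{eq:hom}
\Hom_{\cC_N}\bigl((a,A),(\id,G)\bigr)=\Hom_{\cP(a)}(A,aG).
\end{equation}
In particular, the fiber of $\Hall(\X)$ over $N$ is
$\cP(\id_N)=\prod_{e\in E(N)}\V(\X_e)$.

\subsection{Reflect onto degree one}

We need one formal lemma and one lemma about $2$-Segal groupoids.

\begin{Lem}\label{lem:reflect}
Let $\cC\colon\DSop\to\CAT$ be any functor and let $\cH\subseteq\int\cC$ be a
full subcategory. Suppose that each $x\in\cC_M$ admits a morphism
$r_x\colon x\to Rx$ in $\cC_M$, with $Rx\in\cH_M$, such that
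\[
-\circ\cC_g(r_x)\colon\ \Hom(\cC_gRx,z)\longrightarrow\Hom(\cC_gx,z)
\]
is bijective for all $g\colon L\to M$ and $z\in\cH_L$. Then $\cH$ is an
op-fibration, and $r_{\cC_fF}$ is a cocartesian lift of $f\colon M\to N$ at
$F\in\cH_N$.
\end{Lem}

\begin{proof}
Put $x=\cC_fF$, so that $r_x\in\Hom_f(F,Rx)$. Composition with this morphism is a
map $\Hom_g(Rx,z)\to\Hom_{fg}(F,z)$. By the definition of $\int\cC$ it is the
displayed bijection.
\end{proof}

For $B\in\cP(b)$, call a morphism $u\colon A\to hB$ in $\cP(hb)$
\textbf{universal} if each component $u_e$ is universal for the map
$\X_{hb[e]}\to\X_{b[e]}$. In this case $v\mapsto hv\circ u$ is a bijection
$\Hom(B,C)\to\Hom(A,hC)$ for each $C\in\cP(b)$.

\begin{Lem}[Cup products of universal arrows]\label{lem:key}
Let $\X$ be $2$-Segal, let $a\colon M\to K$, and let $G\in\cP(\id_M)$. If
$u\colon A\to aG$ is universal, then so is $ug\colon Ag\to a(Gg)$ for each
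$g\colon L\to M$.
\end{Lem}

\begin{proof}
Fix $c\in E(L)$, put $I=g[c]$, and consider the $2$-pullback~\eqref{eq:segal} for
the map $a\colon I\to K$. By the definition of the cup product,
\[
(ug)_c=q'^\star\Bigl(\bigotimes_{e\in E(I)}\pr_e^\star u_e\Bigr)
\qquad\text{and}\qquad
(Gg)_c=q^\star\Bigl(\bigotimes_{e\in E(I)}\pr_e^\star G_e\Bigr).
\]
The arrow in parentheses is universal for the right vertical map by (V3). Hence
$(ug)_c$ is universal for the left vertical map by (V2).
\end{proof}

\subsection{Check the properties and functoriality}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\X$ be $2$-Segal.

\emph{Op-fibration.} Given $x=(a,A)\in\cC_M$, use (V1) to choose a universal
morphism $u\colon A\to aG$ with $G\in\cP(\id_M)$, and put
\[
r_x=(a,u)\colon(a,A)\longrightarrow(\id,G).
\]
For $g\colon L\to M$ and $z=(\id_L,H)$, equation~\eqref{eq:hom} identifies the map
in Lemma~\ref{lem:reflect} with
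\[
\Hom(Gg,\,gH)\longrightarrow\Hom(Ag,\,agH),\qquad v\longmapsto av\circ ug.
\]
It is bijective by Lemma~\ref{lem:key}. Hence $\Hall(\X)$ is an op-fibration.

The lift of $f\colon M\to N$ at $F$ is thus given by a universal morphism
$u\colon Ff\to fG$. The transport of a morphism $w\colon F\to F'$ is the unique
$w'\colon G\to G'$ with $fw'\circ u=u'\circ wf$. This is how left adjoints act on
morphisms, so as a functor of $F$ we have
\begin{equation}\label{eq:transport}
(f_\sharp F)_d=\bigl(\X_{f[d]}\to\X_d\bigr)_!
\bigotimes_{e\in E(f[d])}\bigl(\X_{f[d]}\to\X_e\bigr)^\star F_e,
\qquad d\in E(M).
\end{equation}

\emph{Pointed $1$-Segal condition.} Let $f$ be the inclusion of a convex subset.
Then $f[d]=d$ for all edges $d$, so we may take $G=(F_d)_{d\in E(M)}$ and
$u=\id$. With this choice $f_\sharp$ is the projection onto the factors indexed
by $E(M)$. Transport along the edges of $N$ is therefore the identity of
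$\prod_{e\in E(N)}\V(\X_e)$.

\emph{Functoriality.} Let $\alpha\colon\Y\to\X$ be a map of $2$-Segal
hypo-simplicial groupoids. The functors
$\alpha_I^\star\colon\V(\X_I)\to\V(\Y_I)$ are strict monoidal and natural in $I$.
Applied componentwise, they commute with $A\mapsto hA$ and $A\mapsto Af$. Hence
\[
(a,A)\mapsto(a,\alpha^\star A),\qquad(h,u)\mapsto(h,\alpha^\star u)
\]
is a strict natural transformation $\cC(\X)\to\cC(\Y)$, and it is strictly
functorial in $\alpha$. It preserves objects of degree one, so it induces a
functor $\Hall(\X)\to\Hall(\Y)$ over $\DSop$. The lifts of convex inclusions are
given by $u=\id$, and $\alpha^\star(\id)=\id$. So this functor is a lax morphism.
\end{proof}

\begin{Rem}\label{rem:same}
By~\eqref{eq:hom}, a morphism $F\to G$ over $f$ in $\Hall(\X)$ is an arrow
$\varphi\colon Ff\to fG$. Its composite with $\psi\colon Gg\to gH$ is
$f\psi\circ\varphi g$. These are the morphisms and the composition prescribed
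in~\cite[Section 4.2.1]{Wal}. Thus we have recovered Walde's op-fibration itself,
and his subsequent results apply to it unchanged.
\end{Rem}

\section{Monoidal categories and modules}\label{sec:apps}

It remains to deduce Corollary~\ref{cor:main}.

\subsection{Coefficients in a monoidal category}

\begin{Lem}
Let $\mathcal W$ be a cocomplete strict monoidal category whose tensor product
preserves colimits in each variable. Then $\V=[-,\mathcal W]$, with the pointwise
tensor product, satisfies (V1)--(V3).
\end{Lem}

\begin{proof}
For $p\colon S\to T$ and $t\in T$, let $S_t$ be the groupoid of pairs
$(s,\gamma\colon ps\to t)$. We use the pointwise formula for left Kan
extensions~\cite[\S X.3]{ML}. It gives (V1), and it shows that
$u\colon A\to p^\star B$ is $p$-universal if and only if, for each $t$, the arrows
\[
B(\gamma)\circ u_s\colon A(s)\to B(t),\qquad(s,\gamma)\in S_t,
\]
form a colimit cocone.

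In (V2), the cocone of $q'^\star u$ at $t'$ is the restriction of the cocone of
$u$ at $qt'$ along the induced map $S'_{t'}\to S_{qt'}$. This map is an
equivalence because the square is a $2$-pullback.

In (V3), the cocone at $(t_1,\dots,t_n)$ is indexed by $\prod_i(S_i)_{t_i}$ and is
the tensor product of the cocones of the $u_i$. Taking the colimit one variable
at a time shows that it is a colimit cocone.
\end{proof}

\subsection{The product and the action}

Following~\cite[Section 3.3]{Wal} and~\cite[Section 1.1]{DAG}, a monoidal category
is a pointed $1$-Segal op-fibration over $\Delta^\op$, and a lax monoidal functor
is a lax morphism.

For modules, let $\Delta_\geqslant\subset\Delta$ be the following admissible
subcategory. Its objects are the $N\neq\{-\infty\}$ in which a fixed symbol
$-\infty$ occurs at most as the minimum. Its maps are those $f$ for which
$f(x)=-\infty$ exactly when $x=-\infty$. A categorical right module is a pointed
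$1$-Segal op-fibration over $\Delta_\geqslant^\op$; the monoidal category which
acts is the restriction to the objects not containing $-\infty$.

A map $\Phi\colon\Y\to\X$ of simplicial groupoids defines a functor
$\Phi^\geqslant\colon\Delta_\geqslant^\op\to\Grpd$ which, for $-\infty\notin N$,
sends $N\subset\{-\infty\}\cup N$ to $\Phi_N\colon\Y_N\to\X_N$. By definition,
$\Phi$ is a \textbf{$2$-Segal morphism} if $\Phi^\geqslant$ is $2$-Segal.

\begin{proof}[Proof of Corollary~\ref{cor:main}]
For the first part, apply Theorem~\ref{thm:main} with $\DS=\Delta$.
Formula~\eqref{eq:transport} for $\{0,2\}\subset[2]$ is the
product~\eqref{eq:product}. For $[1]\to[0]$ it gives the unit
$(s_0)_!\mathbf 1$.

For the second part, apply Theorem~\ref{thm:main} to $\Phi^\geqslant$. By the
formulas in Remark~\ref{rem:same}, the restriction of $\Hall(\Phi^\geqslant)$ to
the objects not containing $-\infty$ agrees with that of $\Hall(\X)$. The fiber
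over $\{-\infty,0\}$ is $\V(\Y_{[0]})$, and formula~\eqref{eq:transport} for
$\{-\infty,1\}\subset\{-\infty,0,1\}$ gives the action
\[
Q\triangleleft F=(d_0)_!\,\bigl(d_1^\star Q\otimes\Phi_{[1]}^\star F\bigr),
\qquad d_0,d_1\colon\Y_{[1]}\to\Y_{[0]}.\qedhere
\]
\end{proof}

\appendix
\section{Strictness}\label{app}

\subsection{Non-strict coefficients}

If $\mathcal W$ is not strict, choose a monoidal equivalence
$\sigma\colon\mathcal W\to\mathcal W'$ with $\mathcal W'$
strict~\cite[\S XI.3]{ML}. Then $\mathcal W'$ inherits both hypotheses on
colimits. Take as objects over $N$ the tuples
$F\in\prod_{e}[\X_e,\mathcal W]$, and as morphisms $F\to G$ the morphisms
$\sigma F\to\sigma G$ in the Hall construction for $[-,\mathcal W']$. The result is
equivalent over $\DSop$ to that construction, and its fibers are
$\prod_e[\X_e,\mathcal W]$. It is still strictly functorial in $\X$, because
postcomposition with $\sigma$ commutes with precomposition.

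\subsection{Pseudo-natural maps}

Let $\widehat\X_N$ be the groupoid of pseudo-natural transformations
$\Hom_{\DS}(-,N)\to\X$. Pseudo-natural transformations between groupoid-valued
functors compose in a strictly associative and unital way. Hence $\widehat\X$ is a
strict functor, and $\X\mapsto\widehat\X$ functorially turns pseudo-natural maps
into strict ones. By the $2$-categorical Yoneda lemma, the canonical map
$\X\to\widehat\X$ is an equivalence at each $N$. So if $\X$ is $2$-Segal, then so is
$\widehat\X$, and $\Hall(\widehat\X)\to\Hall(\X)$ is an equivalence over $\DSop$ by
the description of the morphisms in Remark~\ref{rem:same}. Thus
$\X\mapsto\Hall(\widehat\X)$ is a model of the Hall construction which is
functorial for all pseudo-natural maps.

\begin{thebibliography}{Day73}

\bibitem[BLR]{BLR} T.~Blom, F.~Loubaton and J.~Ruit,
\emph{Day convolution for algebraic patterns}, arXiv:2603.29815.

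\bibitem[CLL]{CLL} B.~Cnossen, T.~Lenz and S.~Linskens,
\emph{Universality of span 2-categories and the construction of 6-functor
formalisms}, arXiv:2505.19192.

\bibitem[CT]{CT} K.~D.~Carlson and E.~E.~Thompson,
\emph{Exponentiable virtual double categories and representability of
exponentials}, arXiv:2605.20586.

\bibitem[Day72]{Day72} B.~Day,
\emph{A reflection theorem for closed categories},
J. Pure Appl. Algebra \textbf{2} (1972), 1--11.

\bibitem[Day73]{Day73} B.~Day,
\emph{Note on monoidal localisation},
Bull. Austral. Math. Soc. \textbf{8} (1973), 1--16.

\bibitem[DK]{DK} T.~Dyckerhoff and M.~Kapranov,
\emph{Higher Segal spaces}, Lecture Notes in Mathematics 2244, Springer, 2019;
arXiv:1212.3563.

\bibitem[Dyc]{Dyc} T.~Dyckerhoff,
\emph{Higher categorical aspects of Hall algebras}, arXiv:1505.06940.

\bibitem[GKT]{GKT} I.~G\'alvez-Carrillo, J.~Kock and A.~Tonks,
\emph{Decomposition spaces, incidence algebras and M\"obius inversion I: basic
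theory}, Adv. Math. \textbf{331} (2018), 952--1015.

\bibitem[G\"od]{God} J.~G\"odicke,
\emph{An $\infty$-category of 2-Segal spaces}, arXiv:2407.13357.

\bibitem[Her]{Her} C.~Hermida,
\emph{Representable multicategories}, Adv. Math. \textbf{151} (2000), 164--225.

\bibitem[JS]{JS} A.~Joyal and R.~Street,
\emph{The category of representations of the general linear groups over a finite
field}, J. Algebra \textbf{176} (1995), 908--946.

\bibitem[Ker]{Ker} J.~Lurie, \emph{Kerodon}, \url{https://kerodon.net}.

\bibitem[Lur07]{DAG} J.~Lurie,
\emph{Derived algebraic geometry II: noncommutative algebra},
arXiv:math/0702299.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[ML]{ML} S.~Mac~Lane,
\emph{Categories for the working mathematician}, second edition, Springer, 1998.

\bibitem[Pen]{Pen} M.~D.~Penney,
\emph{Simplicial spaces, lax algebras and the 2-Segal condition},
arXiv:1710.02742.

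\bibitem[Shu]{Shu} M.~Shulman,
\emph{Framed bicategories and monoidal fibrations},
Theory Appl. Categ. \textbf{20} (2008), 650--738.

\bibitem[Ste]{Ste} W.~H.~Stern,
\emph{2-Segal objects and algebras in spans}, arXiv:1905.06671.

\bibitem[Wal]{Wal} T.~Walde,
\emph{Hall monoidal categories and categorical modules}, arXiv:1611.08241.

\bibitem[You]{You} M.~B.~Young,
\emph{Relative 2-Segal spaces},
Algebr. Geom. Topol. \textbf{18} (2018), 975--1039; arXiv:1611.09234.

\end{thebibliography}
\end{document}
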